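# Constraints on EFT operators for inelastic dark matter from virtual nucleon knockout

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limits on inelastic dark matter derived from up-scattering disappear once the mass splitting exceeds the kinetic energy of halo particles. We show that each of the ten standard non-relativistic operators, including the spin-dependent ones, also generates coherent elastic scattering through the virtual knockout of a nucleon. For a purely off-diagonal interaction, and under stated nuclear assumptions, this amplitude is bounded below by a closed-form, positive-definite quadratic form in the twenty proton and neutron couplings. Existing spin-independent searches therefore constrain all the couplings at once, for splittings of up to about 100 MeV rather than tens of keV. At a mass of 40 GeV, the spin-dependent proton cross section must be below about $4\times10^{-36}\,{\rm cm}^2$ for MeV splittings, whatever the neutron coupling. We apply the bound to isoscalar, proton-philic and proton-philic spin-dependent inelastic dark matter.

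## I. Introduction

Xenon detectors now probe elastic spin-independent (SI) scattering of dark matter (DM) at cross sections close to $10^{-48}\,{\rm cm}^2$ [1], and their reach extends down to masses of a few GeV [2,3]. It is natural to ask what these measurements imply for particles that have no such interaction at leading order.

Inelastic DM [4] is the standard example. The halo particle $\chi$ couples to nucleons only through a transition to a heavier state $\chi^*$. The possible couplings are classified by non-relativistic effective field theory (NREFT) [5,6]. One choice, proton-philic spin-dependent inelastic DM (pSIDM), was designed to reconcile the DAMA modulation with null searches [7].

LZ has constrained the inelastic NREFT operators for heavy DM [8]. For light DM, Wang and Thomas [9] recently translated the LZ SI limit into a maximum up-scattering rate. They bounded ten operators, one at a time, for $\Delta_m=\delta_m/m_\chi\le10^{-6}$, where $\delta_m$ is the mass splitting. They also excluded the best-fit pSIDM point. Limits of this kind vanish for $\Delta_m>3.7\times10^{-6}$, which is 22 keV for $m_\chi=6$ GeV. In the proton-philic case they also rest on very small shell-model spin matrix elements.

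Larger splittings have been reached with particles accelerated by the Sun or by cosmic rays [10], and through second-order elastic scattering. The latter idea is not new. Batell, Pospelov and Ritz [11] applied it to dark photon exchange, iterating the ground-state potential of a nucleus or a nucleon. Quark-level loops that turn spin-dependent (SD) couplings into SI ones are also known in specific models [12]. For an SD operator, however, the ground-state potential is not coherent, and it vanishes for a spin-zero nucleus.

Here we use the *excited* states of the nucleus. Real excitations have been studied as a signal [13], but virtual ones are available at any incident energy. Every nucleon contributes to them with the same sign. This gives, to our knowledge, the first simultaneous limits on the full set of NREFT couplings beyond the up-scattering threshold.

Section II derives the bound on the elastic amplitude. Section III applies it to the three scenarios of Ref. [9], and Sec. IV discusses its limitations.

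## II. Elastic event rate at second order

### A. Effective operators

We take spin-1/2 DM with the Hamiltonian

$$
H=H_T+\frac{\vec P_\chi^{\,2}}{2m_\chi}+\delta_m|\chi^*\rangle\langle\chi^*|+\Big(V\,|\chi^*\rangle\langle\chi|+{\rm h.c.}\Big),\qquad \delta_m\ge0 . \tag{1}
$$

Here $H_T$ describes the nucleus, including its recoil, and has ground-state energy $E_0$. As in Ref. [9], there is no diagonal interaction. We return to this assumption in Sec. IV.

The transition operator $V$ is a sum over nucleons $N=p,n$ with vertex $M_N=\sum_i c_i^N{\cal O}_i$. The couplings may be complex. Let $\vec k$ be the momentum given to the nucleon, and put $\kappa=k/m_N$. Let $\vec w$ be the component of the DM–nucleon relative velocity perpendicular to $\vec k$. On shell this is the variable $\vec v^\perp_{\rm inel}$ of Refs. [6,9], and we keep the same definition off shell.

Choose axes $\hat e_3=\hat k$, $\hat e_1=\hat w$ and $\hat e_2=\hat e_3\times\hat e_1$. With $\vec s$ and $\vec S$ the DM and nucleon spins, the operators of Ref. [5] become

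$$
\begin{aligned}
{\cal O}_1&=1, & {\cal O}_3&=i\kappa wS_2, & {\cal O}_4&=\vec s\cdot\vec S, & {\cal O}_5&=i\kappa ws_2,\\
{\cal O}_6&=\kappa^2s_3S_3, & {\cal O}_7&=wS_1, & {\cal O}_8&=ws_1, & {\cal O}_9&=i\kappa(s_1S_2-s_2S_1),\\
{\cal O}_{10}&=i\kappa S_3, & {\cal O}_{11}&=i\kappa s_3 .
\end{aligned} \tag{2}
$$

Distinct products of Pauli matrices are orthogonal under the trace. Suppressing the label $N$ on the couplings, we find

$$
\begin{aligned}
Q_N(\kappa,w)\equiv\tfrac14{\rm Tr}\,M_N^\dagger M_N
={}&|c_1|^2+\tfrac18|c_4|^2+\tfrac1{16}|c_4+\kappa^2c_6|^2+\tfrac{\kappa^2}{8}|c_9|^2+\tfrac{\kappa^2}{4}\big(|c_{10}|^2+|c_{11}|^2\big)\\
&+\tfrac{w^2}{4}\Big[|c_7|^2+|c_8|^2+\kappa^2\big(|c_3|^2+|c_5|^2\big)\Big].
\end{aligned} \tag{3}
$$

The remaining spin-1/2 operators ${\cal O}_{12},\dots,{\cal O}_{15}$ involve only $s_{1,2}S_3$ and $s_3S_{1,2}$. They would add a non-negative term to Eq. (3).

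### B. Forward amplitude

Consider a DM particle and a nucleus at rest. A nucleon of momentum $\vec p$ then has $\vec w=-\vec p_\perp/m_N$. Define

$$
\rho_{\vec k}=\sum_{N,\vec p}a^\dagger_{N,\vec p+\vec k}\,M_N\,a_{N,\vec p},\qquad
D_k=H_T-E_0+\frac{k^2}{2m_\chi}+\delta_m .
$$

The elastic amplitude vanishes at first order. At second order it equals $-{\cal P}$, with

$$
{\cal P}=\int\!\frac{d^3k}{(2\pi)^3}\,\big\langle\rho_{\vec k}^\dagger\,D_k^{-1}\rho_{\vec k}\big\rangle . \tag{4}
$$

The brackets denote the ground-state expectation value, averaged over the DM and nuclear spins.

Since $D_k>0$, the integrand is non-negative. Restricting $k$ to a window $K<k<\Lambda$ therefore gives a lower bound. We need the couplings to be constant only inside this window, and the vertex may be arbitrary outside it.

### C. Lower bound from nucleon knockout

We make two assumptions about the nucleus.

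**(i)** The ground state contains no nucleon with momentum above $K$. Its wave function is otherwise arbitrary.

**(ii)** When the interaction lifts a nucleon above $K$, the mean excitation energy exceeds the mean kinetic energy of that nucleon by at most $\epsilon$. The parameter $\epsilon$ covers the removal energy and the interaction with the remaining nucleons.

Assumption (i) is the usual low-resolution idealization of a nucleus. Section II D gives a second bound, for ${\cal O}_4$, that does not use it.

Let $B_{\vec k}$ be the part of $\rho_{\vec k}$ with $|\vec p+\vec k|>K$. By (i), it creates exactly one nucleon above $K$, while $\rho_{\vec k}-B_{\vec k}$ creates none. Hence $\langle B^\dagger\rho\rangle=\langle B^\dagger B\rangle$. The Cauchy–Schwarz inequality, used as in the theory of nuclear sum rules [14], gives

$$
\langle\rho^\dagger D^{-1}\rho\rangle\ \ge\ \frac{\langle B^\dagger B\rangle^2}{\langle B^\dagger DB\rangle}. \tag{5}
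$$

The final level is empty in the ground state, so $\langle B^\dagger B\rangle$ has no two-body part:

$$
\langle B_{\vec k}^\dagger B_{\vec k}\rangle=\sum_NA_N\int d^3p\;n_N(p)\,\Theta\big(|\vec p+\vec k|-K\big)\,Q_N(\kappa,p_\perp/m_N). \tag{6}
$$

Here $A_p=Z$, $A_n=A-Z$, and $n_N$ is the momentum distribution normalized to one. Rotational invariance and parity make the spin-averaged occupation matrix at fixed $\vec p$ isotropic and proportional to the unit matrix in spin. This is why the trace (3) appears. There is no proton–neutron interference.

Now take $k>K$ and put $x=\hat p\cdot\hat k$. The step function requires $x>x_0$, where

$$
x_0=\max\Big\{-1,\,-\frac{p^2+k^2-K^2}{2pk}\Big\}\le-\sqrt{1-\frac{K^2}{k^2}}\le-1+\frac{K^2}{k^2}. \tag{7}
$$

The first inequality follows from $p^2+(k^2-K^2)\ge2p\sqrt{k^2-K^2}$.

Each term of Eq. (3) is non-negative and has angular weight $1$ or $1-x^2$. For the two weights, the fraction $f$ that survives the cut and its mean $\bar x$ are

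$$
\begin{aligned}
1:&\qquad f=\frac{1-x_0}{2}, & \bar x&=\frac{1+x_0}{2},\\
1-x^2:&\qquad f=\frac{(1-x_0)^2(2+x_0)}{4}, & \bar x&=\frac{3(1+x_0)^2}{4(2+x_0)} .
\end{aligned}
$$

For $-1\le x_0\le0$ we have $(1-x_0)(2+x_0)\ge2$ and $3(1+x_0)\le2(2+x_0)$. The second weight thus has the larger $f$ and the smaller $\bar x$. By Eq. (7), both satisfy

$$
f\ge1-\frac{K^2}{2k^2},\qquad \bar x\le\frac{K^2}{2k^2}.
$$

Since $p\le K<k$, the mean of $|\vec p+\vec k|^2$ is at most $k^2+K^2+K^3/k\le k^2+2K^2$. Together with (ii), this gives

$$
\langle B^\dagger B\rangle\ge\Big(1-\frac{K^2}{2k^2}\Big)\sum_NA_NQ_N(\kappa,\bar w),\qquad
\frac{\langle B^\dagger DB\rangle}{\langle B^\dagger B\rangle}\le\frac{k^2}{2\mu}+E_* . \tag{8}
$$

Here $\mu$ is the DM–nucleon reduced mass and

$$
E_*=\frac{K^2}{m_N}+\epsilon+\delta_m,\qquad \bar w^2=\frac{4\bar T}{3m_N},
$$

with $\bar T$ a lower bound on the mean kinetic energy of either nucleon species.

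Inserting Eqs. (5) and (8) into Eq. (4), we obtain our main result:

$$
\boxed{\ {\cal P}\ \ge\ \sum_{N=p,n}A_N\Big[\sum_iW_i\,|c_i^N|^2+\frac{J_1}{8}\,{\rm Re}\big(c_4^Nc_6^{N*}\big)\Big]\ } \tag{9}
$$

The weights $W_i$ are listed in Table II in terms of the integrals

$$
J_n=\frac{\mu\,I_n}{\pi^2m_N^{2n}},\qquad I_n=\int_K^\Lambda dk\,k^{2n}\,\frac{k^2-K^2/2}{k^2+b^2},\qquad b^2=2\mu E_* .
$$

These integrals are elementary:

$$
\begin{aligned}
I_0&=\Lambda-K-\frac{b^2+K^2/2}{b}\arctan\frac{b(\Lambda-K)}{b^2+\Lambda K},\\
I_{n+1}&=\int_K^\Lambda dk\,k^{2n}\Big(k^2-\frac{K^2}{2}\Big)-b^2I_n .
\end{aligned} \tag{10}
$$

Only $c_4$ and $c_6$ interfere. Minimizing over either one multiplies the weight of the other by

$$
1-\frac{J_1^2}{3J_0J_2}\ \ge\ \frac23 , \tag{11}
$$

because $J_1^2\le J_0J_2$. The form (9) is therefore positive definite. No choice of operators, phases or isospin ratios can cancel it.

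### D. Correlated ground states

Short-range correlations violate (i), and nucleon form factors soften the vertex. Both effects can be included for ${\cal O}_4$.

Multiply the vertex by a form factor with $g^2(k)\ge e^{-\beta k^2}$. A dipole with a mass of 1 GeV satisfies this for $\beta=4\,{\rm GeV}^{-2}$. With $c_j$ the coupling of nucleon $j$, define

$$
\Sigma_{\vec k}=\sum_jc_j\sigma_j^ze^{i\vec k\cdot\vec r_j},\qquad C=\sum_jc_j^2,\qquad d\nu=e^{-\beta k^2}\frac{d^3k}{(2\pi)^3}.
$$

We take the $c_j$ real here. Rotational invariance and the Cauchy–Schwarz inequality give

$$
{\cal P}\ge\frac3{16}\frac{X_0^2}{X_1},\qquad X_0=\int d\nu\,\langle\Sigma^\dagger\Sigma\rangle,\qquad X_1=\int d\nu\,\langle\Sigma^\dagger D\Sigma\rangle .
$$

The Fourier transform of $d\nu$ is $G(r)=G_0e^{-r^2/4\beta}$, with $G_0=(4\pi\beta)^{-3/2}$ and $\int G\,d^3r=1$. Suppose that the density of coupled neighbours is bounded by some $\bar n<G_0$, in the sense that

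$$
\sum_{i\ne j}\big\langle|c_ic_j|\,\delta^3(\vec r-\vec r_i+\vec r_j)\big\rangle\le\bar nC\quad\text{for all }\vec r .
$$

The terms with $i=j$ contribute $CG_0$ to $X_0$, and the others contribute at least $-C\bar n$. Thus $X_0\ge C(G_0-\bar n)$.

Since $\Sigma_{\vec k}^\dagger=\Sigma_{-\vec k}$, the nuclear part of $X_1$ is $\frac12\int d\nu\,\langle[\Sigma^\dagger,[H_T,\Sigma]]\rangle$. Its kinetic term is exactly $3CG_0/(4\beta m_N)$, by the $f$-sum rule. We write its potential term as $CG_0\epsilon'$.

The rest of $X_1$ comes from $k^2/2m_\chi+\delta_m$, and its pair terms are bounded as before. For this we use $-\nabla^2G=(3/2\beta-r^2/4\beta^2)G$. The bracket has root mean square $\sqrt6/2\beta$ under the weight $G$, so $\int|\nabla^2G|\,d^3r<3/2\beta$. Altogether,

$$
{\cal P}\ge\frac{3}{16}CJ_0',\qquad
J_0'=\frac{(G_0-\bar n)^2}{G_0\Big(\dfrac{3}{4\beta m_N}+\epsilon'\Big)+(G_0+\bar n)\Big(\dfrac{3}{4\beta m_\chi}+\delta_m\Big)} . \tag{12}
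$$

This has the form of Eq. (9), with $J_0$ replaced by $J_0'$.

### E. Matching to the SI limit

Halo speeds are below $v_{\max}\simeq2.7\times10^{-3}$, so the motion of the DM has a negligible effect on the knockout terms. The terms we discarded keep their sign provided that no intermediate state can go on shell. This is guaranteed in two cases.

* **Closed channel.** If $\Delta_m>v_{\max}^2/2$, for which $\Delta_m\ge3.7\times10^{-6}$ suffices, the bound applies to all operators and all isotopes.
* **Any $\delta_m\ge0$, for ${\cal O}_{4,6,7,9,10}$.** These operators have no diagonal matrix element in a $0^+$ state. The even xenon isotopes have no excited level below 350 keV, which exceeds the available energy at the masses considered here. Keeping only these isotopes, with abundance 0.524, weakens the limits on $|c|^2$ by $0.524^{-1/2}=1.38$.

The unpolarized cross section is at least that of the spin-averaged amplitude. At zero momentum transfer it is therefore at least $\mu_{\chi T}^2{\cal P}^2/\pi$, where $\mu_{\chi T}$ is the DM–nucleus reduced mass.

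For the dependence on the recoil momentum $q$ we use the ordinary SI form factor, since the induced interaction follows the nucleon density. This is an approximation, but a mild one for light DM. At $q=40$ MeV, a 20% change in the mean-square radius changes the amplitude by about 3%.

The signal then has the standard SI spectrum. A published limit $\bar\sigma$ applies directly, with no need to model the detector efficiency:

$$
{\cal P}\le A\,\bar c,\qquad \bar c=\frac{\sqrt{\pi\bar\sigma}}{\mu}. \tag{13}
$$

## III. Results

We take $A=131.3$, $Z=54$, $m_N=0.939$ GeV and

$$
K=0.30\ {\rm GeV},\qquad\Lambda=0.60\ {\rm GeV},\qquad\epsilon=60\ {\rm MeV},\qquad\bar T=16\ {\rm MeV}.
$$

Quasi-elastic electron scattering on nuclei of this size gives a Fermi momentum of about 0.26 GeV and a peak about 40 MeV above $k^2/2m_N$ [15]. Equation (8) allows the centroid to lie 156 MeV above it. The value of $\bar T$ is just below the 16.6 MeV of the lowest oscillator configuration of 54 protons with $\hbar\omega=7.9$ MeV.

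We evaluate Eq. (10) at $E_*=0.16$ GeV, which covers all $\delta_m\le4$ MeV. The energy denominator in Eq. (8) always exceeds 0.2 GeV. For larger splittings it is therefore enough to multiply the limits by

$$
1+\frac{\delta_m}{0.2\ {\rm GeV}} , \tag{14}
$$

which is only 1.5 at $\delta_m=100$ MeV.

**Table I.** Inputs and integrals. The 90% C.L. limits at 3, 6 and 40 GeV are those reported by PandaX-4T [3], XENONnT [2] and LZ [1]. The entry at 12.1 GeV is a deliberately loose upper estimate of the LZ curve. Our limits scale as $\bar\sigma^{1/2}$.

| $m_\chi$ (GeV) | 3 | 6 | 12.1 | 40 |
|---|---|---|---|---|
| $\bar\sigma$ (cm²) | $1.1\times10^{-43}$ | $2.5\times10^{-45}$ | $5\times10^{-47}$ | $2.2\times10^{-48}$ |
| $\bar c$ (GeV⁻²) | $4.17\times10^{-8}$ | $5.53\times10^{-9}$ | $7.29\times10^{-10}$ | $1.45\times10^{-10}$ |
| $10^3J_0$ (GeV²) | 7.74 | 8.22 | 8.49 | 8.68 |
| $10^3J_1$ (GeV²) | 2.06 | 2.20 | 2.27 | 2.33 |
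| $10^3J_2$ (GeV²) | 0.605 | 0.647 | 0.670 | 0.687 |

### A. Isoscalar

For $c_i^p=c_i^n=c_i^s$, Eqs. (9) and (13) give $|c_i^s|^2\le\bar c/W_i$. Table II shows the result in the dimensionless form used in Ref. [9].

**Table II.** Weights and upper limits on $|c_i^sm_v^2|^2$, with $m_v=246.2$ GeV, for a closed up-scattering channel and $\delta_m\le4$ MeV.

| Operator | $W_i$ | 3 GeV | 6 GeV | 12.1 GeV | 40 GeV |
|---|---|---|---|---|---|
| ${\cal O}_1$ | $J_0$ | $2.0\times10^4$ | $2.5\times10^3$ | $3.2\times10^2$ | $6.1\times10^1$ |
| ${\cal O}_3,{\cal O}_5$ | $\bar w^2J_1/4$ | $1.3\times10^7$ | $1.6\times10^6$ | $2.1\times10^5$ | $4.0\times10^4$ |
| ${\cal O}_4$ | $3J_0/16$ | $1.1\times10^5$ | $1.3\times10^4$ | $1.7\times10^3$ | $3.3\times10^2$ |
| ${\cal O}_6$ | $J_2/16$ | $4.0\times10^6$ | $5.0\times10^5$ | $6.4\times10^4$ | $1.2\times10^4$ |
| ${\cal O}_7,{\cal O}_8$ | $\bar w^2J_0/4$ | $3.5\times10^6$ | $4.4\times10^5$ | $5.6\times10^4$ | $1.1\times10^4$ |
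| ${\cal O}_9$ | $J_1/8$ | $5.9\times10^5$ | $7.4\times10^4$ | $9.4\times10^3$ | $1.8\times10^3$ |
| ${\cal O}_{10},{\cal O}_{11}$ | $J_1/4$ | $3.0\times10^5$ | $3.7\times10^4$ | $4.7\times10^3$ | $9.2\times10^2$ |

Up-scattering of halo particles gives no limit anywhere in the range of this table. The entries remain valid when all operators are present together, except that those for ${\cal O}_4$ and ${\cal O}_6$ grow by at most $3/2$.

For operators that couple coherently to the ground state, such as ${\cal O}_1$, the entries are conservative. They omit the contribution considered in Ref. [11].

### B. Proton-philic

The limits on $|c_i^p|^2$ are those of Table II multiplied by $A/Z=2.43$. They hold for any neutron couplings, which can only increase Eq. (9). In contrast, the first-order limits on the nucleon-spin operators weaken by orders of magnitude when $c^n=0$ [9], because the protons in xenon are paired.

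For ${\cal O}_4$, the reference cross section $\sigma_p^{\rm SD}=3\mu^2|c_4^p|^2/16\pi$ obeys

$$
\sigma_p^{\rm SD}\le\frac AZ\,\frac{\mu}{J_0}\sqrt{\frac{\bar\sigma}{\pi}} . \tag{15}
$$

At 3, 6, 12.1 and 40 GeV, this gives $8.3\times10^{-34}$, $1.3\times10^{-34}$, $2.0\times10^{-35}$ and $4.2\times10^{-36}\,{\rm cm}^2$.

At low mass, the new limits can be stronger even when up-scattering is allowed. For ${\cal O}_{4,6,7,9,10}$ at long wavelength, the first-order squared amplitude is ${\cal S}\,Q_p(q/m_N,w)$. Here ${\cal S}$ is the abundance average of $\frac{4(J+1)}{3J}\langle S_p\rangle^2$, with $J$ the nuclear spin. The values $\langle S_p\rangle=0.007$ and $-0.005$ for $^{129}$Xe and $^{131}$Xe [5] give ${\cal S}\simeq6.4\times10^{-5}$.

For any $\delta_m\ge0$, the allowed region in $(q,v)$ lies inside the elastic one, with $q\le2\mu_{\chi T}v_{\max}$ and $w\le v_{\max}$. The rate comparison of Ref. [9] therefore cannot exclude a coupling for which

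$$
{\cal S}\,Q_p\big(2\mu_{\chi T}v_{\max}/m_N,\ v_{\max}\big)<A^2\bar c^{\,2}. \tag{16}
$$

We compare the two methods with the same $\bar\sigma$, including the factor 1.38 in ours. In this long-wavelength approximation, our limits on $|c_i^p|^2$ are stronger by at least the following factors.

| $m_\chi$ | ${\cal O}_6$ | ${\cal O}_7$ | ${\cal O}_9,{\cal O}_{10}$ |
|---|---|---|---|
| 3 GeV | $2\times10^4$ | 80 | 20 |
| 6 GeV | $2\times10^2$ | 10 | no gain established |

This comparison concerns xenon only. Targets with an unpaired proton have much larger first-order responses while their up-scattering channel is open.

### C. pSIDM

The pSIDM model hides from xenon by tuning $c_4^n/c_4^p=-0.028$. This tuning has no counterpart in Eq. (9), which depends on $Z|c_4^p|^2+(A-Z)|c_4^n|^2$. Using only the even isotopes, we find

$$
\sigma_p^{\rm SD}<2.8\times10^{-35}\ {\rm cm}^2\qquad(m_\chi=12.1\ {\rm GeV}) \tag{17}
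$$

for every value of $c_4^n/c_4^p$ and every $0\le\delta_m\le4$ MeV.

The point tested in Ref. [9] has $m_\chi=12.1$ GeV, $\delta_m=18.3$ keV and $\sigma_p^{\rm SD}=7.95\times10^{-35}\,{\rm cm}^2$ [7]. It produces an elastic signal equivalent to an SI cross section of at least $4\times10^{-46}\,{\rm cm}^2$, eight times the value of $\bar\sigma$ in Table I. Its exclusion thus requires neither the ground-state spin structure of xenon nor the extreme tail of the halo.

Reference [7] also gives a fit to the DAMA phase-1 data, with $m_\chi=12.8$ GeV, $\delta_m=23.6$ keV and $\sigma_p^{\rm SD}=4.5\times10^{-34}\,{\rm cm}^2$. This point evades fluorine detectors kinematically. Its equivalent SI cross section is at least $1.3\times10^{-44}\,{\rm cm}^2$, more than 250 times the limit.

Equation (12) provides an independent check. We take $\bar n=0.08\,{\rm fm}^{-3}$, above the central proton density of about $0.07\,{\rm fm}^{-3}$. We allow $\epsilon'=0.2$ GeV, roughly twice the interaction energy of a nucleon with its neighbours for realistic forces. Then $J_0'=4.1\times10^{-3}\,{\rm GeV}^2$, about half of $J_0$. The two equivalent cross sections become $1\times10^{-46}$ and $3\times10^{-45}\,{\rm cm}^2$, and both remain excluded.

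Kang et al. [7] found that pSIDM survives for suitable non-Maxwellian halos. Adding a fast component to the standard halo only raises the elastic rate, so Eq. (17) caps the cross section in that case too. It does not by itself rule out a dense stream with a smaller cross section.

## IV. Conclusions

Virtual nucleon knockout turns every inelastic NREFT operator into a source of coherent elastic scattering. The lower bound (9) is positive definite and nearly independent of the mass splitting. It extends the operator limits of Ref. [9] from tens of keV to about 100 MeV, and it removes the need to fix the isospin ratio or to treat one operator at a time. For proton-philic DM of a few GeV, it also improves the xenon limits on ${\cal O}_6$ and ${\cal O}_7$ by one to four orders of magnitude where up-scattering is allowed.

The main qualification concerns the absence of a diagonal term in Eq. (1). A relativistic completion generally produces one through short-distance loops [12], and only its sum with the second-order amplitude is observable. If it has strength $d$ per nucleon, Eq. (13) becomes $|Ad-{\cal P}|\le A\bar c$. Our limits hold unchanged for $d\le0$. A squared coupling can exceed them by a factor $R$ only if a repulsive term cancels ${\cal P}$ to one part in $R$. For the two pSIDM points, $R$ is about 3 and 16.

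The numerical limits also depend on the nuclear parameters adopted above, and on the operators remaining valid up to 0.6 GeV. A dipole form factor with a mass of 1 GeV would weaken any entry of Table II by at most a factor of about 3.4, and a light mediator would weaken it further. Two-body currents and attenuation in the overburden are not included. Collider searches or quark-level loops can give stronger limits in particular models, whereas Eq. (9) uses only the nucleon-level couplings that direct detection analyses quote.

## References

[1] J. Aalbers et al. (LZ), Phys. Rev. Lett. **135**, 011802 (2025), arXiv:2410.17036.

[2] E. Aprile et al. (XENON), arXiv:2409.17868.

[3] PandaX Collaboration, arXiv:2507.11930; see also the review by F. Kahlhoefer et al., arXiv:2611.21052.

[4] D. Tucker-Smith and N. Weiner, Phys. Rev. D **64**, 043502 (2001).

[5] A. L. Fitzpatrick, W. Haxton, E. Katz, N. Lubbers and Y. Xu, arXiv:1203.3542; N. Anand, A. L. Fitzpatrick and W. C. Haxton, Phys. Rev. C **89**, 065501 (2014).

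[6] G. Barello, S. Chang and C. A. Newby, Phys. Rev. D **90**, 094027 (2014).

[7] S. Kang, S. Scopel, G. Tomar and J.-H. Yoon, arXiv:1810.09674. The model was introduced by S. Scopel and K.-H. Yoon, arXiv:1512.00593.

[8] J. Aalbers et al. (LZ), Phys. Rev. D **109**, 092003 (2024).

[9] X. G. Wang and A. W. Thomas, arXiv:2610.12889.

[10] T. T. Q. Nguyen, T. Linden and D. Hooper, arXiv:2609.11833; N. F. Bell et al., arXiv:2108.00583.

[11] B. Batell, M. Pospelov and A. Ritz, arXiv:0903.3396.

[12] M. Freytsis and Z. Ligeti, arXiv:1012.5317; U. Haisch and F. Kahlhoefer, arXiv:1302.4454; G. Arcadi, M. Di Mauro, A. Djouadi and F. Queiroz, arXiv:2609.17196.

[13] S.-F. Ge, O. Titov and Y. Wang, arXiv:2609.16529.

[14] O. Bohigas, A. M. Lane and J. Martorell, Phys. Rep. **51**, 267 (1979).

[15] E. J. Moniz et al., Phys. Rev. Lett. **26**, 445 (1971).
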